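\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage{tikz,tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rad}{\mathfrak{Rad}}
\newcommand{\Radt}{\mathfrak{Rad}^{\sim}}
\newcommand{\bRad}{\overline{\mathfrak{Rad}}}
\newcommand{\URad}{\overline{\mathfrak{URad}}}
\newcommand{\MFat}{\mathit{MFat}^{\mathit{ad}}}
\newcommand{\EMFat}{\mathit{EMFat}^{\mathit{ad}}}
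\newcommand{\SD}{\mathcal{SD}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\title[Comparing models of moduli space by contour lines]{Comparing radial slit configurations and fat graphs by contour lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Egas Santander and Kupers that B\"odigheimer's radial slit configurations and Godin's admissible fat graphs are homotopy equivalent, compatibly with a cellular homeomorphism between the unilevel harmonic compactification and the space of Sullivan diagrams. Our equivalence sends a configuration to the graph of contour lines of an explicit function on its surface. No enlargement of the space of configurations is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

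This paper gives a new proof of the comparison, due to Egas Santander and Kupers \cite{EK}, between two combinatorial models of moduli space. We first fix the surfaces under consideration. We then list the models and state the comparison as Theorem \ref{thm:main}, and finally describe the proof and its relation to earlier work.

\subsection{The moduli space of cobordisms}
Throughout, $S$ is a compact oriented surface with $n$ incoming and $m$ outgoing boundary circles. These are labelled, and each carries one marked point. Every component of $S$ is assumed to have boundary of both kinds. We put $h=-\chi(S)$, and write $\Mod(S)$ for the group of isotopy classes of orientation-preserving homeomorphisms fixing the marked points. The moduli space of conformal structures on $S$ is a classifying space for $\Mod(S)$. All spaces below are taken of topological type $S$; the statements for all types at once follow by taking disjoint unions.

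\subsection{Combinatorial models of moduli space}
The following spaces are defined in Sections \ref{sec:rad} and \ref{sec:fat}.
\begin{description}
\item[Radial slit configurations $\Rad$] Instructions for building a surface by cutting slits into $n$ annuli and regluing them.
\item[The harmonic compactification $\bRad$] A finite cell complex containing $\Rad$, in which the surface may degenerate. It retracts onto the \emph{unilevel} subcomplex $\URad$, where all slits have length zero.
\item[Admissible metric fat graphs $\MFat$] Metric spines of $S$ in which the incoming boundary cycles are disjoint embedded circles.
\item[Sullivan diagrams $\SD$] The quotient of $\MFat$ by slides away from these circles.
\end{description}

\begin{theorem}[{\cite[Theorem 1.1]{EK}}]\label{thm:main}
There are a space $\Radt$ and a strictly commutative diagram
\[\begin{tikzcd}
\Rad \arrow[d,hook] & \Radt \arrow[l,"\pi_1"',"\simeq"] \arrow[r,"\pi_2","\simeq"'] & \MFat \arrow[dd,two heads] \\
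\bRad \arrow[d,two heads,"p"',"\simeq"] & & \\
\URad \arrow[rr,"D","\cong"'] & & \SD
\end{tikzcd}\]
in which $\pi_1$, $\pi_2$ and $p$ are homotopy equivalences and $D$ is a cellular homeomorphism.
\end{theorem}

We prove that one can take $\Radt=\Rad$, with $\pi_1$ a surjection homotopic to the identity. As a supplement, we deduce that the particular space $\Radt$ of \cite{EK}, with its two projections, satisfies the theorem as well.

\subsection{The proof and earlier work}
A slit configuration has a natural spine, its critical graph, but this changes abruptly when two slits meet. Egas Santander and Kupers repair this by replacing each configuration by a space of graphs, obtained by partially folding the sectors of width zero. They prove these spaces contractible by an induction on the slits, and apply Lacher's theorem on cell-like maps of absolute neighborhood retracts. They then transport markings along zigzags of edge collapses to compare universal bundles.

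We keep their idea of partial folding, but let the width of a sector decide how far it is folded. A sector of width $w\le\eps$ is folded along the fraction $1-w/\eps$ of its height, so it is completely folded at the moment it disappears. This gives a single graph for each configuration. The price is that narrow sectors get collapsed, and $\pi_1$ records this collapse. The folded graph is the Reeb graph \cite{Reeb} of a function given by a one-line formula. Its edges are dual to contour lines lying in the surface itself, which provides both its marking and its continuity.

\begin{remark}
We use two substantial results, and both are also inputs to \cite{EK}. They say that $\Rad$ and $\MFat$ are each classifying spaces for $\Mod(S)$ (Theorems \ref{thm:bod} and \ref{thm:god}). Neither concerns a map between the two models or a compactification. From \cite{EK} we use only definitions.
\end{remark}

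\begin{remark}
The duality between fat graphs and weighted arcs is classical \cite{Harer,Penner}, and it was applied to Sullivan diagrams in \cite{Kaufmann} and \cite[Remark 2.12]{WW}. The map $D$ is that of \cite{EK}, as is the plan of recognizing $\pi_2$ as an equivalence by comparing universal bundles. Translating moves on fat graphs into chord slides, as in Section \ref{sec:sd}, is a familiar technique; see for instance \cite{Bene}.
\end{remark}

\subsection{Outline of paper}
Sections \ref{sec:rad} and \ref{sec:fat} recall the models. Section \ref{sec:contour} constructs $\pi_1$ and $\pi_2$, and Section \ref{sec:sd} treats the compactifications and finishes the proof. Section \ref{sec:fattening} contains the supplement, on which nothing else depends.

\section{Radial slit configurations and the harmonic compactification}\label{sec:rad}

\subsection{The definition}
This material is due to B\"odigheimer \cite{Bod}. We draw an annulus as $\R/\Z\times[0,1]$, where $(x,y)$ corresponds to the point $(\frac1{2\pi}+\frac y2)e^{2\pi ix}$ in the coordinates of \cite{EK}. We call $y$ the \emph{height}. A \emph{ray} is a segment $\{x\}\times[0,1]$, and the ray $x=0$ is the \emph{base ray}.

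\begin{definition}
A \emph{preconfiguration} $L$ consists of $2h$ slits and $m$ labelled parametrization points in $n$ annuli, together called \emph{marks}. A slit of height $y$ is a segment $\{x\}\times[y,1]$, and the slits are paired by a height-preserving involution $\lambda$ without fixed points. A parametrization point has height $1$. Marks on the same ray are linearly ordered, as if they were infinitesimally far apart.

The \emph{chord diagram} $D(L)$ is obtained from the $n$ bottom circles by attaching, at the feet of the rays and in the given order, a chord for each pair of slits and an outgoing leaf for each parametrization point. On the other side of each circle we attach an incoming leaf at $x=0$. We require that $D(L)$ thickens to $S$, with one leaf for each marked point.
\end{definition}

Suppose a mark $a$ immediately precedes a slit $b\neq\lambda(a)$ on the same ray, and its height is at least that of $b$. Then $a$ may \emph{jump} to the position immediately following $\lambda(b)$.

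\begin{definition}
The \emph{harmonic compactification} $\bRad$ is the space of preconfigurations modulo jumps and relabelling of slits. Its subspace $\URad$ consists of the configurations in which all heights are $1$.
\end{definition}

The base rays and the rays carrying marks cut the annuli into \emph{columns}, and the heights of the slits cut them into \emph{rows}. (These are the radial and annular chambers of \cite{EK}.) Jumps change neither. The widths $w_i$ of the columns of each annulus, and the thicknesses of the rows, are barycentric coordinates. They make $\bRad$ a finite CW-complex whose cells are products of $n+1$ simplices. One passes to a face by letting columns or rows shrink to zero.

Cut the annuli along the slits and glue the left bank of each slit to the right bank of its partner. The result $\Sigma(L)$ is a surface of type $S$ unless $L$ is \emph{degenerate}. This means that some representative has a slit of height $0$ or $1$, or two paired slits on one ray with no slit of smaller height between them. The degenerate configurations form a subcomplex, and $\Rad$ is its complement.

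For $L\in\Rad$, the surface $\Sigma(L)$ is glued from the closed columns by height-preserving identifications of their sides. The bottoms of the columns form the incoming boundary and the tops form the outgoing boundary. All marked points are corners of columns.

\subsection{The universal surface bundle}
Let $E\Rad$ consist of the pairs $(L,\phi)$ with $L\in\Rad$ and $\phi$ an isotopy class of orientation-preserving homeomorphisms $\Sigma(L)\to S$ matching the marked points.

\begin{theorem}[B\"odigheimer \cite{Bod}]\label{thm:bod}
Performed in families, the gluing above gives a bundle over $\Rad$ with fibers $\Sigma(L)$. The associated principal $\Mod(S)$-bundle $E\Rad\to\Rad$ has contractible total space.
\end{theorem}

B\"odigheimer states this as a homeomorphism $L\mapsto\Sigma(L)$ onto moduli space, for connected $S$, annuli of arbitrary moduli, and no parametrization points. Fixing the moduli removes a contractible factor. Adding the points replaces both sides by the same $(S^1)^m$-bundle. So $E\Rad$ is Teichm\"uller space up to a contractible factor, and for disconnected $S$ one takes products.

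\begin{remark}\label{rem:paths}
Let $e$ be the product of simplices parametrizing a closed cell, and let $e'\subset e$ be the preimage of $\Rad$. It is the complement of a union of faces, hence convex. The surfaces over $e'$ are all glued in one pattern from the rectangles in which columns meet rows. Only the sizes of the rectangles change, possibly to zero. A path described in terms of these rectangles therefore moves continuously in the bundle. Once $e'$ is lifted to $E\Rad$, its homotopy class in $S$ is constant.
\end{remark}

\section{Admissible fat graphs and Sullivan diagrams}\label{sec:fat}

\subsection{The definition}
A fat graph is a finite graph with a cyclic order of the half-edges at each vertex. Ours thicken to $S$ and have one labelled leaf on each boundary cycle, and their other vertices are at least trivalent. Such a graph is \emph{admissible} if its incoming boundary cycles, without their leaves, are disjoint embedded circles. These are the \emph{admissible cycles}. An edge is \emph{free} if it is neither a leaf nor on an admissible cycle.

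\begin{definition}
For admissible $\Gamma$, let $M(\Gamma)$ be the space of functions $\ell$ from the edges to $[0,1]$ such that leaves have length $1$, admissible cycles have total length $1$, and $\ell^{-1}(0)$ is a forest whose collapse leaves $\Gamma$ admissible. The space $\MFat$ is glued from the $M(\Gamma)$ by collapsing edges of length zero and identifying isomorphic metric graphs.
\end{definition}

Like $\Rad$, this is a finite complex of polytopes with a subcomplex removed, so it is triangulable.

\begin{definition}
The space $\SD$ is the quotient of $\MFat$ by the equivalence relation generated by $(\Gamma,\ell)\sim(\Gamma,\ell')$ whenever $\ell,\ell'\in M(\Gamma)$ agree on the admissible cycles.
\end{definition}

Since free edges may be given length zero, this is the relation of forgetting the lengths of free edges and sliding vertices along them. An open cell of $\SD$ consists of the diagrams that differ only in the positive lengths of the edges on the admissible cycles.

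\subsection{The universal mapping class group bundle}
A \emph{marking} of $\Gamma$ is an isotopy class of embeddings in $S$ that induce the cyclic orders and send the leaves to the marked points. Gluing one copy of $M(\Gamma)$ for each marked graph gives a principal $\Mod(S)$-bundle $\EMFat\to\MFat$.

\begin{theorem}[Godin \cite{Godin}, Egas Santander {\cite[Theorem A and its proof]{Egas}}]\label{thm:god}
The poset of marked admissible fat graphs of type $S$, ordered by collapse of forests, has contractible geometric realization.
\end{theorem}

\begin{corollary}\label{cor:god}
The space $\EMFat$ is weakly contractible.
\end{corollary}

\begin{proof}
Send each point to its underlying marked graph, with the edges of length zero collapsed. The preimage of the set of graphs collapsing onto a given $\Gamma$ is open, and it contracts linearly to any point with underlying graph $\Gamma$. A map to a poset with this property induces a weak equivalence with the realization, by \cite[Theorems 2 and 6]{McCord}.
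\end{proof}

We use the standard dual coordinates on $\EMFat$. An \emph{arc} is a properly embedded interval in $S$ with endpoints off the marked points. Arcs are taken up to isotopy, or equivalently homotopy \cite[Section 1.2]{FM}, keeping the endpoints on the boundary and off the marked points. An arc is \emph{inessential} if it cuts off a disc.

Each edge $a$ of a marked graph has a dual arc $a^*$ crossing its band. The duals of the edges other than leaves are essential and distinct, and they determine the marked graph. Collapsing an edge deletes its dual. So a point of $\EMFat$ is determined by its \emph{weight function}
\begin{equation}\label{eq:weight}
\sum_a \ell(a)\,[a^*],\qquad\text{where inessential arcs count as zero.}
\end{equation}
A map into $\EMFat$ is continuous if only finitely many arcs occur and the weight of each is continuous. Indeed, its domain is then covered by finitely many closed sets, on each of which it is a continuous map into one $M(\Gamma)$.

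We will meet spines with superfluous vertices. To \emph{prune} one, repeatedly delete edges ending in an unlabelled univalent vertex, then erase bivalent vertices, adding lengths, and reset the lengths of the leaves to $1$. This does not change \eqref{eq:weight}.

\section{The contour graph equivalence}\label{sec:contour}

\subsection{Collapsing narrow columns}
Put $\eta=1/(2h+m+2)$, so that $k\eta<1$ if an annulus has $k$ columns. For $0\le s\le\eta$, define $c_s\colon\bRad\to\bRad$ by keeping the rows and replacing the widths $w_i$ on each annulus by
\[w_i'=\frac{(w_i-s)^+}{\sum_j(w_j-s)^+},\qquad\text{where } u^+=\max(u,0).\]
Zero widths stay zero, so this respects faces. It is continuous in $(L,s)$, and $c_0$ is the identity. On each simplex, $c_s$ has a right inverse $r_s$, given by $r_s(w)_i=s+(1-ks)w_i$.

\begin{lemma}\label{lem:pi1}
There is a continuous function $\eps\colon\Rad\to(0,\eta)$ such that $c_s(L)\in\Rad$ for $0\le s\le\eps(L)$. The map
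\[\pi_1\colon\Rad\longrightarrow\Rad,\qquad \pi_1(L)=c_{\eps(L)}(L),\]
is surjective and homotopic to the identity.
\end{lemma}

\begin{proof}
Choose a metric on $\bRad$ and give $\bRad\times[0,\eta]$ the sum metric. Let $\eps(L)$ be half the distance from $(L,0)$ to the closed set of pairs $(K,s)$ with $c_s(K)\notin\Rad$ or $s=\eta$. This has the required property, and $c_{t\eps(L)}(L)$ for $t\in[0,1]$ is the homotopy.

The path $r_s(L)$ stays in the open cell of $L$. By the intermediate value theorem $\eps(r_s(L))=s$ for some $s$, and then $\pi_1(r_s(L))=L$.
\end{proof}

\subsection{The contour graph}
Let $\Omega$ be the open subset of $\Rad\times(0,\eta]$ consisting of the pairs $(L,\eps)$ with $c_\eps(L)\in\Rad$. Fix such a pair, and write $w_i'$ for the widths after applying $c_\eps$. Define $f\colon\Sigma(L)\to\R$ on the column $[0,w_i]\times[0,1]$ by
\[f(x,y)=\max\Big\{1-y,\ \frac2\eps\min(x,w_i-x)\Big\}.\]
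On the sides of every column this is $1-y$, so $f$ is well defined and piecewise linear. A \emph{contour} is a component of a level set of $f$.

The level set $f=0$ consists of the top corners. For $r>0$, the level set $f=r$ meets column $i$ as follows (see Figure \ref{fig}).
\begin{itemize}
\item If $r\le1$ and $w_i<r\eps$, it is the horizontal segment at height $1-r$.
\item If $r\le1$ and $w_i\ge r\eps$, it consists of two hooks. Each enters from one side at height $1-r$, runs horizontally for a distance $r\eps/2$, and then rises to the top. Their vertical parts coincide if $w_i=r\eps$.
\item If $r>1$, it consists of at most two vertical segments from bottom to top.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (0,0) rectangle (3,2);
\foreach \r in {0.25,0.5,0.75,1}{
  \draw[blue,thick] (0,{2-2*\r}) -- (\r,{2-2*\r}) -- (\r,2);
  \draw[blue,thick] (3,{2-2*\r}) -- ({3-\r},{2-2*\r}) -- ({3-\r},2);}
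\foreach \x in {1.25,1.5,1.75}{\draw[red,thick] (\x,0) -- (\x,2);}
\node at (1.5,-0.35) {$w_i>\eps$};
\begin{scope}[xshift=4.5cm]
\draw[gray] (0,0) rectangle (1.2,2);
\foreach \r in {0.25,0.5}{
  \draw[blue,thick] (0,{2-2*\r}) -- (\r,{2-2*\r}) -- (\r,2);
  \draw[blue,thick] (1.2,{2-2*\r}) -- ({1.2-\r},{2-2*\r}) -- ({1.2-\r},2);}
\foreach \r in {0.75,1}{\draw[blue,thick] (0,{2-2*\r}) -- (1.2,{2-2*\r});}
\node at (0.6,-0.35) {$w_i<\eps$};
\end{scope}
\end{tikzpicture}
\caption{Level sets of $f$ in a wide and a narrow column. The red ones have $f>1$ and are dual to edges of an admissible cycle.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:tree}
Every contour is a tree, and its intersection with the incoming boundary is empty or connected.
\end{lemma}

\begin{proof}
Vertical parts of contours are dead ends. Hence an embedded circle $C$ in a contour is horizontal and crosses only columns of width at most $\eps$. It is not an incoming circle, as each of those contains a wider column, so it lies in the interior of $\Sigma(L)$.

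Along the straight path from $L$ to $c_\eps(L)$, the loop $C$ shrinks to a point. By Remark \ref{rem:paths} it is null-homotopic in $\Sigma(L)$, so it bounds a disc. The height is constant on $C$ but not on the disc, so it has a local extremum in the interior of $\Sigma(L)$. This is impossible, because from any interior point one can move both up and down in a column.

On the incoming boundary $f\ge1$. A contour of level greater than $1$ is a vertical segment. A contour of level $1$ is an interval of the incoming boundary with vertical segments attached. This proves the second claim.
\end{proof}

Since $f$ is piecewise linear, all but finitely many contours are arcs, and these arcs form finitely many bands. By the lemma, the regular neighborhoods of the remaining contours are discs. So the space of contours is a graph $G(L,\eps)$, with a vertex for each disc and an edge for each band, and $\Sigma(L)$ is its thickening. This makes it a fat graph embedded in $\Sigma(L)$, and the arcs dual to its edges are contours.

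Each outgoing marked point is a contour, and gives a leaf. For each incoming marked point we attach a leaf to the contour containing it. By the second part of the lemma, the incoming boundary cycles are disjoint embedded circles.

Every contour meets a side or the bottom of a column. Thus $G(L,\eps)$ is the union of these sides and bottoms, subject to two identifications:
\begin{equation}\label{eq:fold}
\parbox{0.82\textwidth}{the two sides of column $i$ are identified at height $y$ when $w_i\le\eps(1-y)$, and the parts of the bottoms within $\eps/2$ of a corner are collapsed.}
\end{equation}
Give the sides the metric $dy/2$, and give what remains of the bottom of column $i$ the length $w_i'$. The admissible cycles then have length $1$. The distance from a point to these cycles is half its height, so at most $1/2$. Applying this to midpoints, we see that no free edge is longer than $1$ after pruning.

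\begin{definition}
The \emph{contour graph} $\Gamma(L,\eps)\in\MFat$ is the result of pruning $G(L,\eps)$.
\end{definition}

\subsection{The contour graph map is a homotopy equivalence}
As $\Gamma(L,\eps)$ is embedded in $\Sigma(L)$, each $\phi\colon\Sigma(L)\to S$ gives it a marking. This construction is $\Mod(S)$-equivariant.

\begin{proposition}\label{prop:cont}
The marked contour graph is a continuous function of $(L,\phi,\eps)$ with values in $\EMFat$. In particular $\Gamma\colon\Omega\to\MFat$ is continuous.
\end{proposition}

\begin{proof}
It suffices to work over one closed cell $e$, with a chosen lift of $e'$ to $E\Rad$. We index columns and rows as in the interior of $e$.

Let $v_i$ be the vertical middle segment of column $i$. Given a row $j$, a set $T$ of columns and $i\notin T$, define a path $\gamma_{i,j,T}$ as follows. It descends $v_i$ from the top to the middle of row $j$, runs to the right until it reaches the middle of the next column not in $T$, and rises to the top. By Remark \ref{rem:paths}, each of these paths has a constant class in $S$ on the convex subset of $e'$ where the columns containing its endpoints have positive width.

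Let $j(y)$ be the row at height $y$, and put $T(y)=\{i\mid w_i\le\eps(1-y)\}$. There are no closed contours, by Lemma \ref{lem:tree}. So for all but finitely many $y\in(0,1)$, the contours of level $1-y$ are arcs homotopic to the $\gamma_{i,j(y),T(y)}$, one for each $i\notin T(y)$. This remains true on the faces of $e$, because columns of width zero belong to every $T(y)$. The contours of level greater than $1$ in column $i$ are parallel to $v_i$. The weight function \eqref{eq:weight} is therefore
\[\sum_i w_i'\,[v_i]\;+\;\frac12\sum_{j,T}\mu_{j,T}\sum_{i\notin T}[\gamma_{i,j,T}],\]
where $\mu_{j,T}$ is the length of the interval $\{y\mid j(y)=j,\ T(y)=T\}$.

This is a finite sum. The endpoints of that interval are maxima and minima of the heights bounding row $j$ and of the numbers $1-w_i/\eps$. Hence all coefficients are continuous.
\end{proof}

\begin{corollary}\label{cor:pi2}
The map $\pi_2\colon\Rad\to\MFat$ given by $\pi_2(L)=\Gamma(L,\eps(L))$ is a homotopy equivalence.
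\end{corollary}

\begin{proof}
It is covered by a map of principal $\Mod(S)$-bundles $E\Rad\to\EMFat$. Both total spaces are weakly contractible, by Theorem \ref{thm:bod} and Corollary \ref{cor:god}. So $\pi_2$ is a weak equivalence of triangulable spaces, and Whitehead's theorem applies.
\end{proof}

\section{Sullivan diagrams and the harmonic compactification}\label{sec:sd}

Replacing every height $y$ by $(1-t)y+t$ is compatible with jumps. As $t$ runs from $0$ to $1$, this is a deformation retraction of $\bRad$ onto $\URad$. Its end map is the homotopy equivalence $p$. We regard $D(L)$ as a metric graph by giving its chords length $1$.

\begin{proposition}\label{prop:homeo}
Taking chord diagrams defines a cellular homeomorphism $D\colon\URad\to\SD$.
\end{proposition}

\begin{proof}
Everything follows from one local computation. Let $v$ be the only inner vertex off the admissible cycles, and let $a$ and $b$ be two edges joining it to these cycles. Write the cyclic order at $v$ as $(a,A,b,B)$, where $A$ and $B$ are lists of half-edges. Collapsing either $a$ or $b$ gives a chord diagram:
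\[\begin{array}{c|cc}
 & \text{at the foot of } a & \text{at the foot of } b\\ \hline
\text{collapse } a & A,\,b,\,B & b\\
\text{collapse } b & a & B,\,a,\,A
\end{array}\]
The second diagram arises from the first by jumps of the members of $A$, and inverse jumps of the members of $B$, across the remaining chord. Conversely, every jump is of this form, with $A$ a single half-edge and $B$ empty.

The two diagrams agree in $\SD$, so $D$ is well defined. It is continuous because the preconfigurations with a fixed order of the marks and base rays map continuously into a single $M(\Gamma)$.

We now construct the inverse. Given $\Gamma$, delete the leaves and crush the union of the admissible cycles to a point. Choose a spanning tree $F$ of the result, and regard it as a forest of free edges in $\Gamma$. Then $\Gamma/F$ has all its inner vertices on the admissible cycles. So it is the chord diagram of a unilevel preconfiguration, and we obtain a continuous map $\delta\colon M(\Gamma)\to\URad$.

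Any two spanning trees are related by a sequence of exchanges of one edge $a$ for another edge $b$. Collapsing the edges common to both trees in such an exchange puts us in the situation above. Hence $\delta$ does not depend on $F$.

The free edges of length zero contain neither a cycle nor a path between two points of the admissible cycles, by the definition of $M(\Gamma)$. So we may choose $F$ to contain them, which shows that $\delta$ respects the gluing of $\MFat$. It ignores the lengths of free edges, so it descends to a continuous map $\delta\colon\SD\to\URad$.

We have $\delta D=\mathrm{id}$, as $F$ is empty for a chord diagram. We have $D\delta=\mathrm{id}$, as collapsing $F$ does not change a Sullivan diagram. Finally, $D$ turns the widths of the columns into the lengths of the edges on the admissible cycles, so it carries cells onto cells.
\end{proof}

\begin{proposition}\label{prop:commute}
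For all $(L,\eps)\in\Omega$ we have $\delta[\Gamma(L,\eps)]=p(c_\eps(L))$.
\end{proposition}

\begin{proof}
Both sides are continuous and $\Omega$ is open. So we may assume that the marks of $L$ lie on distinct rays, none of them a base ray.

Suppose first that all $w_i\ge\eps$. Then \eqref{eq:fold} identifies nothing at positive height. In $G(L,\eps)$, each pair of slits contributes a cross, whose lower arms form a chord and whose upper arms are pruned. Each parametrization point contributes a leaf, and the base rays are pruned. Up to the lengths of its chords, $\Gamma(L,\eps)$ is thus the chord diagram of $c_\eps(L)$, as claimed.

In general, move the widths linearly from $w$ to $r_\eps(w')$. This is a path $L_t$ in the open cell of $L$, ending at a configuration with all widths at least $\eps$. Along it, widths at most $\eps$ remain so, and the excesses over $\eps$ of the other widths remain proportional to $w'$. Hence $c_\eps(L_t)$ is constant.

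It follows that all marks of $\delta[\Gamma(L_t,\eps)]$ lie on rays bounding columns of the fixed configuration $c_\eps(L)$. Only finitely many points of $\URad$ have this property, so the path $\delta[\Gamma(L_t,\eps)]$ is constant. The first case applies at its end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Radt=\Rad$. The maps $\pi_1$ and $\pi_2$ are homotopy equivalences by Lemma \ref{lem:pi1} and Corollary \ref{cor:pi2}, and $p$ is the end of a deformation retraction. The map $D$ is a cellular homeomorphism by Proposition \ref{prop:homeo}. The diagram commutes by Proposition \ref{prop:commute} with $\eps=\eps(L)$.
\end{proof}

\section{The fattening of Egas Santander and Kupers}\label{sec:fattening}

We finish by showing that the space used in \cite[Section 4.2]{EK} deforms onto ours. Let $K$ be a non-degenerate preconfiguration. A \emph{thin sector} is the infinitesimal strip between two consecutive marks on one ray. Choose a height $t\in[0,1]$ for each thin sector. Take the incoming circles and the rays through the marks, cut and reglued as in $\Sigma(K)$, but identify the two sides of each thin sector only up to its height $t$. With the metric $dy/2$ on the rays, pruning gives a graph $\Gamma_{K,t}$. The \emph{fattening} is the subspace
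\[\cF=\{([K],\Gamma_{K,t})\}\subset\Rad\times\MFat.\]

\begin{proposition}
The map $\sigma=(\pi_1,\pi_2)$ is a homotopy equivalence $\Rad\to\cF$. Theorem \ref{thm:main} also holds for $\Radt=\cF$ and its projections $\pr_1$ and $\pr_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\cF$ as a quotient.} Put $X=c_\eta^{-1}(\Rad)$, which is contained in $\Rad$. For $L\in X$, let $w'$ be the widths after applying $c_\eta$, and put $t_i=(1-w_i/\eta)^+$. The map $w\mapsto(w',t)$ identifies each simplex $\Delta^{k-1}$ with
\[\{(w',t)\in\Delta^{k-1}\times[0,1]^k\mid w_i't_i=0\text{ for all }i\}.\]
Its inverse is $w_i=\eta(1-t_i)+\kappa w_i'$, with $\kappa$ determined by $\sum w_i=1$. Faces are given by $t_i=1$.

By \eqref{eq:fold}, $\Gamma(L,\eta)$ is the graph $\Gamma_{K,t}$ for a representative $K$ of $c_\eta(L)$. Here thin sectors already present in $L$ get height $1$. A base ray without marks contributes only an edge that is pruned, and a thin sector which it divides gets the smaller of the two heights. Every $(K,t)$ arises in this way, by pulling the marks of $K$ apart.

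So $\Psi(L)=(c_\eta(L),\Gamma(L,\eta))$ defines a surjection $X\to\cF$. It is proper because $c_\eta\colon X\to\Rad$ is, and hence it is a quotient map. Proposition \ref{prop:commute} now shows that the diagram for $\cF$ commutes.

\smallskip
\emph{Step 2: a homotopy of $X$.} For $L\in X$ put $K=c_\eta(L)$ and $\eps=\eps(K)$. For $s\in[0,1]$ set
\[H_s(w',t)=\Big(c_{s\eps}(w'),\ \big(\max\{t_i,\ s-w_i'/\eps\}\big)_i\Big).\]
This preserves the conditions $w_i't_i=0$ and the faces $t_i=1$, and it stays in $X$ by Lemma \ref{lem:pi1}. The map $H_0$ is the identity. At $s=1$ the new heights are $(1-w_i'/\eps)^+$, so $\Psi H_1(L)=\sigma(K)$ by \eqref{eq:fold}. In particular $\sigma$ takes values in $\cF$.

\smallskip
\emph{Step 3: the homotopy descends to $\cF$.} We must show that the graph of $H_s(L)$ depends only on $s$, $K$ and $\Gamma(L,\eta)$. Before pruning, it is obtained from $G=G(L,\eta)$ by resizing the edges of the admissible cycles according to $c_{s\eps}$, and identifying the sides of column $i$ at height $y$ whenever $w_i'\le\eps(s-y)$.

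Height in $G$ is twice the distance to the admissible cycles. The outgoing boundary cycles run through one column after another, descending one side and climbing the other back to height $1$. So the identifications are generated by the following rule, in which the admissible cycles are subdivided by the columns of $K$.
\begin{quote}
Two points of the same height $0<y\le s$ are identified if they are joined by a piece of an outgoing boundary cycle that stays at heights at most $y$, and whose edges on the admissible cycles all have length at most $\eps(s-y)$.
\end{quote}
The new boundary cycles, and hence the cyclic orders, come from the old ones by removing backtracking.

This rule is compatible with pruning. Suppose $G'$ is obtained by deleting an edge $d$ that ends in an unlabelled univalent vertex. A boundary piece of $G'$ passing the foot of $d$ either extends over $d$ below height $y$, or is cut in two at the point of $d$ of height $y$. Conversely, two pieces meeting at that point from opposite sides combine to a piece for $G'$. So the rules for $G$ and $G'$ generate the same relation on $G'$. Moreover, if a point of $d$ is identified with a point of $G'$, then so is every lower point of $d$, by shortening the piece. The two folded graphs therefore differ by at most one edge, which is pruned.

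By induction we may apply the rule directly to $\Gamma(L,\eta)$, with its outgoing leaves drawn up to height $1$. This proves the claim.

\smallskip
Thus $H$ induces a homotopy from the identity of $\cF$ to $\sigma\circ\pr_1$. Since $\pr_1\circ\sigma=\pi_1$ is homotopic to the identity, $\sigma$ and $\pr_1$ are homotopy equivalences. So is $\pr_2$, because $\pr_2\circ\sigma=\pi_2$.
\end{proof}

\end{document}
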